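\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Kolmogorov and Yaglom limit theorems for two critical fractals in Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Li, Liu and Qian proved that planar Brownian motion has no pioneer triple points. They showed that a macroscopic point of this kind is seen at resolution $2^{-n}$ with probability $O(n^{-c})$, for an unspecified $c>0$. We find the exact asymptotics: the probability is asymptotic to a constant times $1/n$. On this event, the number of boxes in which such a point is seen, divided by $n$, converges in law to an exponential variable with a universal mean. We prove the same results for pioneer double cut points in dimensions two and three.
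\end{abstract}

\section{Introduction}

The exceptional sets of planar Brownian motion are governed by the intersection and disconnection exponents, whose values were found by Lawler, Schramm and Werner \cite{LSW01,LSW02a}. A set described by $k$ arms that do not disconnect a point from infinity has dimension $2-\xi(k)$ when this number is positive \cite{Law96,KM10}, and is empty when it is negative \cite{BW96}. The equality $\xi(5)=2$ puts pioneer triple points on the borderline. Lawler's identities $\xi(1,2)=2$ and $\xi_{[3]}(1,2)=1$ \cite{Law89} do the same for pioneer double cut points in dimensions two and three.

Gao, Li, Liu and Qian \cite{GLLQ} showed that these borderline sets are empty, settling a conjecture from \cite{BW96}. They call a box of side $2^{-n}$ good if it looks like a macroscopic exceptional point at that resolution, and prove that
\begin{equation}\label{old}
\Pb(\text{there is a good box in the bulk})=O(n^{-c})\quad\text{for some }c>0.
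\end{equation}
The expected number of good boxes stays of order one, like the population of a critical branching process. We show that the analogy is exact. The good boxes obey both Kolmogorov's asymptotics for the survival probability and Yaglom's exponential limit law.

\subsection{Pioneer Triple Points}

Let $W$ be a planar Brownian motion started at $0$, and let $\tau$ be its exit time from the unit disc $\mathbb D$. A \emph{pioneer triple point} is a point visited at times $t_1<t_2<t_3$ that lies on the outer boundary of $W[0,t_3]$. Fix $\delta\in(0,1/3)$.

\begin{defi}\label{good}
Let $S$ be a closed square with centre $z$ and side $s$, and let $D_S$ be the closed disc of radius $s$ about $z$. We call $S$ \emph{good} if there are times $t_1<t_2<t_3<\tau$ at which $W$ is in $S$, such that $W$ reaches distance $\delta-s/\sqrt2$ from $z$ during each of $[t_1,t_2]$ and $[t_2,t_3]$, and some path from $D_S$ to infinity avoids $W[0,t_3]$.
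\end{defi}

For dyadic squares this agrees almost surely with \cite[Definition 3.1]{GLLQ}. An \emph{$n$-box} is a closed dyadic square of side $2^{-n}$. Put $\Omega=\{x:3\delta/2<|x|<1-3\delta/2\}$. Let $V$ be a Jordan measurable set of positive area with closure in $\Omega$, for example the bulk annulus of \cite{GLLQ}. Let $N_n=N_n(V)$ be the number of good $n$-boxes contained in $V$.

\begin{thm}\label{ptp}
There are a constant $\beta\in(0,\infty)$, independent of $\delta$, and a continuous function $g=g_\delta:\Omega\to(0,\infty)$ with the following property. For every $V$ as above, $\Eb N_n\to I:=\int_Vg$, and
\begin{equation}\label{main}
\Eb\big[1-(1-\theta)^{N_n}\big]=(1+o(1))\,\frac{I}{\theta^{-1}+\beta n}\qquad\text{as }n\to\infty,
\end{equation}
uniformly in $\theta\in(0,1]$. In particular,
\[
\lim_{n\to\infty}n\,\Pb(N_n\ge1)=\frac I\beta,\qquad
\lim_{n\to\infty}\Pb(N_n>\beta nt\mid N_n\ge1)=e^{-t}\quad(t\ge0).
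\]
Given $N_n\ge1$, the union of the good $n$-boxes in $V$ converges in law, in the Hausdorff metric, to a single point with density $g/I$ on $V$. This point is independent of the limit of $N_n/n$.
\end{thm}

Thus the best exponent in \eqref{old} is $c=1$. The non-existence theorem of \cite{GLLQ} is a consequence, and is not used in the proof.

\subsection{Pioneer Double Cut Points}

Now let $W$ be a Brownian motion in $\mathbb R^d$, $d\in\{2,3\}$, and replace discs and squares by balls and cubes. A \emph{pioneer double cut point} is a point visited at times $t_1<t_2$ with $W[0,t_1)\cap W(t_1,t_2)=\varnothing$. In this setting we call a cube $S$ \emph{good} if there are times $t_1<t_2<\tau$ at which $W$ is in $S$, such that $W[t_1,t_2]$ reaches distance $\delta-s\sqrt d/2$ from $z$ and
\[
W[0,t_1]\cap W[t_1,t_2]\subset D_S.
\]
This differs slightly from \cite[Definition 3.3]{GLLQ}. It has the convenience that a cube containing a pioneer double cut point of $W[0,\tau)$ is good whenever $W[t_1,t_2]$ reaches distance $\delta$ from that point.

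\begin{thm}\label{pdcp}
For $d=2,3$, all conclusions of Theorem~\ref{ptp} hold for these good boxes, with a constant $\beta$ depending only on $d$ and a function $g$ depending on $d$ and $\delta$.
\end{thm}

For points of increase of random walks, an analogous borderline problem, the order of decay was found by Peres \cite{Per96a}. Comparisons of hitting probabilities with capacities, up to constants, are known for percolation on trees \cite{Lyo92} and for Brownian traces \cite{Per96b}. The recent preprint \cite{Cap} gives a general criterion of this type in terms of local hitting probabilities, with applications to loop soups and SLE. Such a comparison predicts the order $1/n$ here, and the short recursion that gives this order in Lemma~\ref{apriori} belongs to the same circle of ideas. A comparison up to constants does not give the limits above, which are new to our knowledge.

We do not compute $\beta$ or $g$. We also do not treat the third fractal of \cite{GLLQ}, the double points on boundaries of critical loop-soup clusters.

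\subsection{Strategy of the Proof}

Let $m_j$ be the expected number of $j$-boxes in $V$ that contain a good $n$-box. Then $m_n\approx I$, while for bounded $j$ the number $m_j$ is close to $\Pb(N_n\ge1)$. To leading order, $m_{j+M}-m_j$ counts pairs of $(j+M)$-boxes with a common ancestor at level $j$. We show that
\[
m_{j+M}-m_j\approx\beta M\,m_{j+M}^2/I .
\]
Hence $I/m_j$ changes by $\beta$ per level, as in the classical proof for branching processes \cite{KNS66}. Random thinning of the boxes gives \eqref{main}.

This requires a two-point estimate for events of the form ``this square contains a good $n$-box'', with a \emph{relative} error that is small uniformly in $n$. The main difficulty is that these events have small probabilities, which are not known in advance. We therefore prove all estimates for arbitrary collections of small squares.

Two ingredients adapt earlier ideas. The first is a separation lemma for the event that some square of a collection is good. It follows the scheme of Kesten \cite{Kes87} and Lawler \cite{Law96}; see also \cite{LSW02b}. The second is a mixing theorem for five non-disconnecting paths. Convergence to a quasi-invariant measure was proved for non-intersecting paths in \cite{Law98,LSW02a,LV12}. Results of this kind are used for cut points in \cite{HLLS22} and for the frontier in \cite{GLLLS}. We prove the version that we need from scratch.

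\subsection{Structure of the Paper}

Section~\ref{s:prelim} collects notation and basic lemmas. Section~\ref{s:moment} contains the estimates up to constants, and Section~\ref{s:mix} the mixing theorem. In Section~\ref{s:fact} we deduce exact one- and two-point asymptotics. Theorems~\ref{ptp} and~\ref{pdcp} are proved in Sections~\ref{s:ptp} and~\ref{s:pdcp}. Until Section~\ref{s:pdcp} we work in the plane with Definition~\ref{good}.

\section{Notation and Preliminaries}\label{s:prelim}

\subsection{Notation}

Constants $c,C$ are positive and may depend on $\delta$ and $V$. We write $B(x,r)$, $C(x,r)$ and $A(x,r,R)$ for open discs, circles and open annuli. Once a centre and a unit of length are fixed, $\cC_t$ and $\cD_t$ are the circle and the closed disc of radius $2^t$, $t\in\mathbb R$, and $\cA[s,t]$ is the open annulus between $\cC_s$ and $\cC_t$.

A \emph{crossing} of an annulus is a path that joins its boundary circles and otherwise lies inside it. A set \emph{disconnects} the annulus if it meets every crossing. A \emph{loop} in an annulus is a closed subpath that lies in it and has non-zero winding number; a loop disconnects the annulus. Auxiliary paths that avoid Brownian traces are called \emph{routes}.

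\subsection{Path Measures and Exponents}

Let $\mu^O_{y,w}$ be the Brownian measure on paths from $y$ to $w$ in a domain $O$; its mass is the Green's function. Let $\mu_U$ be the excursion measure of a disc or annulus $U$. These measures are reversible and conformally invariant up to time change \cite{LW04,Law05}.

We use the first- and last-exit decompositions in the following form. Let $\overline U\subset O$. Sample a path from $\mu^O_{y,w}$ and sum over all ways of marking one of its excursions $e$ in $U$, with endpoints $e_-,e_+$. The parts before, during and after $e$ then have the joint measure
\begin{equation}\label{mark}
\mu^O_{y,e_-}(d\omega)\,\mu_U(de)\,\mu^O_{e_+,w}(d\omega').
\end{equation}
If the path is instead a Brownian motion stopped on leaving $O$, then $\omega'$ is such a Brownian motion started at $e_+$. If it is sampled from $\mu_O$, then both $\omega'$ and the reversal of $\omega$ are such Brownian motions. The formula can be iterated to mark several excursions, and the unmarked parts are called \emph{links}. It gives an upper bound for any event that guarantees the existence of marks. It gives a lower bound when the marks can be recovered from the path.

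Let $\mu_T$ be the restriction of $\mu_{\cA[0,T]}$ to outward crossings. Its mass is a constant times $1/T$, and it is invariant under inversion followed by time reversal. For $t<T$, continuing a sample of $\mu_t$ by a Brownian motion stopped on $\cC_T$ and killed on $\cC_0$ produces $\mu_T$; see \cite[Section 2]{LSW02b}. We call this the \emph{extension property}.

Our quantitative input consists of the following estimates for $T\ge1$ (\cite{LSW02b}; see also \cite[Lemmas 2.6 and 2.10]{GLLQ}):
\begin{align}
\mu_T^{\otimes k}(\text{the crossings do not disconnect }\cA[0,T])&\asymp2^{-\xi(k)T},\label{nd}\\
\mu_T^{\otimes(k+l)}(\text{the first $k$ crossings avoid the last $l$})&\asymp2^{-\xi(k,l)T}.\label{ni}
\end{align}
By \cite{LSW01,LSW02a},
\[
\xi(1)=\tfrac14,\quad \xi(3)=\tfrac{35-\sqrt{73}}{24}>1,\quad \xi(5)=2,\quad \xi(1,1)=\tfrac54,\quad\xi(1,2)=2,\quad\xi(2,2)=\tfrac{35}{12}.
\]

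\subsection{Counting Excursions}

A path ending at a point $w$ of a circle $C(x,s)$ is \emph{admissible} if it is not contained in $B(w,s/8)$ and has no loop in $A(x,s/2,2s)$. For a link that precedes a marked excursion, the circle is the one on which that excursion starts.

\begin{lemma}\label{count}
Consider finitely many independent paths. Each is either a stopped Brownian motion or is sampled from some $\mu^O_{y,w}$, with $w$ on a specified circle. Let $U_1,\dots,U_N$ be discs or annuli, and $E$ a set of $N$-tuples of excursions. Consider the event that one can mark excursions $e_i$ in $U_i$, at disjoint times, so that $(e_i)\in E$ and all links are admissible, apart from the final links of the Brownian motions. This event has mass at most $C\,(\mu_{U_1}\otimes\dots\otimes\mu_{U_N})(E)$, where $C$ depends only on $N$ and the number of paths.
\end{lemma}

\begin{proof}
Sum over the order of the marks and their allocation to the paths. By \eqref{mark}, it suffices to show that $\mu^O_{y,w}(\text{admissible})\le C$ for all $O,y,w$.

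From the first time that the path is outside $B(w,s/8)$, cut it at its successive visits to $\overline B(w,s/16)$ and exits from $B(w,s/8)$. From any point of $C(w,s/8)$, Brownian motion has probability at least $c$ of making a loop in $A(x,s/2,2s)$ before it visits $\overline B(w,s/16)$. The Green's function of $B(w,s/8)$ between $C(w,s/16)$ and $w$ is a constant. So the admissible paths that end during the $i$-th visit have mass at most $C(1-c)^{i-1}$, which is summable.
\end{proof}

We always \emph{trim} before marking. Inside a crossing of $A(x,r,R)$, $R\ge16r$, we mark a crossing of $A(x,2r,R/2)$ in the same direction. Inside an excursion in $B(x,2r)$ that makes a specified visit to $B(x,r/2)$, we mark the excursion in $B(x,r)$ containing that visit. If the untrimmed pieces occupy disjoint time intervals, then no link preceding a mark is contained in its disc $B(w,s/8)$. Only the absence of loops then has to be checked.

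\subsection{Tidy Annuli}

Consider finitely many curves that cross $\cA[s,t]$ and have their endpoints outside it. They are \emph{tidy} there if each has only one excursion in $\cA[s,t]$ that meets the middle circle $\cC_{(s+t)/2}$, and these excursions intersect pairwise inside the annulus. Any subfamily of a tidy family is tidy.

\begin{lemma}\label{tidy}
If a family of curves is tidy in an annulus, then any two crossings that avoid the curves are joined, inside the annulus, by a route that avoids the curves.
\end{lemma}

\begin{proof}
We may assume that the two crossings are simple and disjoint. They cut the annulus into two topological rectangles. The union of the distinguished excursions is connected, so it lies in one of them. The other rectangle contains an arc of the middle circle that joins the two crossings. This arc avoids the curves.
\end{proof}

\subsection{Docking}

A \emph{dock} on a circle of radius $s$ is a disc of radius $s/100$ centred on the circle. Its \emph{guard} is the concentric closed disc of twice the radius.

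Take five curves that start in $\overline B(0,3/4)$ and end at their first visits $w_1,\dots,w_5$ to the unit circle. Let $K$ be the union of their traces, and let $\eta<1/10$. We call the curves \emph{$\eta$-clear} if any two points of $A(0,3/4,4/5)\cup\{\infty\}$ that are connected in the complement of $K\cup\overline B(0,3/4)$ remain connected when the discs $\overline B(w_i,\eta)$ are also removed. This property depends only on the $w_i$ and on $K\setminus\overline B(0,3/4)$.

\begin{lemma}\label{land}
(i) Five independent Brownian motions started anywhere in $\overline B(0,2/3)$ fail to be $\eta$-clear with probability at most $\eps(\eta)$, where $\eps(\eta)\to0$ as $\eta\to0$.

(ii) Suppose that the curves are $\eta$-clear, that $K'\subset\overline B(0,3/4)$ is compact, and that a route from $y\in\overline B(0,3/4)$ to infinity avoids $K\cup K'$. Fix a dock on $C(0,2)$, and continue the curves by independent Brownian motions until they reach $C(0,2)$. With probability at least $c(\eta)>0$, the continuations avoid $B(0,9/10)$ and end in the dock, and some route from $y$ to $C(0,2)$ avoids them, the set $K\cup K'$ and the guard.
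\end{lemma}

\begin{proof}
(i) The complementary components of a locally connected plane continuum have diameters tending to zero \cite[Chapter VI]{Why42}. Hence only finitely many components of $A(0,3/4,9/10)\setminus K$ meet $A(0,3/4,4/5)$ and reach $C(0,9/10)$. Choose a point in each of them, and add the point $\infty$. For each pair of these points that is connected off $K\cup\overline B(0,3/4)$, fix a connecting route. The finitely many routes avoid the discs $\overline B(w_i,\eta)$ for small $\eta$, and the curves are then $\eta$-clear. So every configuration is $\eta$-clear for small $\eta$. Uniformity in the starting points follows because the hitting distributions on $C(0,3/4)$ have bounded densities.

(ii) The given route makes finitely many excursions outside $\overline B(0,3/4)$ that reach $C(0,9/10)$. By $\eta$-clearness, we can modify them to avoid the discs $\overline B(w_i,\eta)$. Stop the route at its first point $y'$ on the unit circle. Prolong it by a spiral, with argument linear in the radius, to the point of $C(0,2)$ opposite the dock.

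From each $w_i$ draw a curve whose angular offset from the spiral changes linearly from $\arg(w_i/y')\in[\eta,2\pi-\eta]$ to $\pi$. These curves are uniformly Lipschitz, stay at distance $c\eta$ from the spiral, and end at the centre of the dock. With probability at least $c(\eta)$, the Brownian motions follow them within a small multiple of $\eta$. They then meet the closed unit disc only inside the discs $B(w_i,\eta)$.
\end{proof}

Five crossings of an annulus are \emph{docked} at a boundary circle if their endpoints on that circle lie in the dock, and some route across the annulus avoids both the five crossings and the guard. For docking at both circles, one route must avoid both guards.

\begin{lemma}\label{docked}
For $T\ge1$ and any positions of the docks, $\mu_T^{\otimes5}(\text{docked at both circles})\ge c\,4^{-T}$.
\end{lemma}

\begin{proof}
For bounded $T$ this follows from the support theorem. Let $T$ be large. By the extension property, \eqref{nd} and Lemma~\ref{land}(i), the non-disconnecting configurations in $\cA[0,T-2]$ that are not $\eta$-clear at the outer circle have mass at most $C\eps(\eta)4^{-T}$. For small $\eta$, this is less than half the mass of all non-disconnecting configurations. Lemma~\ref{land}(ii) then gives mass at least $c4^{-T}$ to the configurations in $\cA[0,T-1]$ that are docked at the outer circle. Now invert and repeat the argument with a smaller $\eta$, taking the image of the first guard as $K'$. The slight distortion of a dock under inversion does not affect the proof of Lemma~\ref{land}(ii).
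\end{proof}

Docked configurations in disjoint discs and annuli will be \emph{glued} as follows. We confine the links to \emph{tubes}. These are thin neighbourhoods of fixed curves or trees, which contain the docks with some margin and meet the discs and annuli only inside the guards. A link in a tube has mass at least $c$, uniformly in the scale and in its endpoints in the docks. If the tubes and guards do not disconnect the region between neighbouring discs and annuli, then their routes can be joined in that region.

\section{Targets and Moment Estimates}\label{s:moment}

\subsection{Definition of Targets}

A \emph{target} is a square $Q$, of any size and orientation, together with a set $F$ of squares from one generation of its dyadic subdivision. We denote it by $F$, and write $x_F$ and $r_F$ for the centre and side of $Q$. Note that $D_S\subset\overline B(x_F,r_F)$ for $S\in F$.

The target is \emph{hit} if one of its squares is good. We write $p(F_1,\dots,F_k)$ for the probability that $F_1,\dots,F_k$ are all hit. A family of targets is \emph{spread} if the centres lie in $\Omega$ and each side is at most $10^{-3}$ times both $\delta$ and the distance from its centre to the other centres.

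Let $e_1,e_2,e_3$ be excursions in a disc about $x_F$. A \emph{witness} is a square $S\in F$ and a time $t$ such that $e_1$ and $e_2$ visit $S$, $e_3(t)\in S$, and some route from $D_S$ to infinity avoids $e_1\cup e_2\cup e_3[0,t]$. Put
\[
q(F)=\mu_{B(x_F,4r_F)}^{\otimes3}(\text{there is a witness}),\qquad h(F)=r_F^2\,q(F).
\]
The quantity $q$ is bounded and invariant under similarities.

\begin{prop}\label{moments}
For spread targets, with $h_i=h(F_i)$ and $\rho_{ij}=|x_{F_i}-x_{F_j}|$,
\begin{align}
p(F_1)&\asymp h_1,\label{one}\\
p(F_1,F_2)&\le C\,h_1h_2\,\rho_{12}^{-2},\label{two}\\
p(F_1,F_2,F_3)&\le C\,h_1h_2h_3\,(\min\rho_{ij})^{-2}(\max\rho_{ij})^{-2}.\label{three}
\end{align}
The reverse inequality holds in \eqref{two} if $\rho_{12}\le10^{-3}\delta$.
\end{prop}

\subsection{Upper Bounds}\label{ss:upper}

Suppose that $S$ is good, with third visit at time $t_3$. Let $A(x,r,R)$ surround $D_S$, with $x\in\Omega$ and $16r\le R\le\delta/4$. Then $W[0,t_3]$ crosses this annulus at least five times and does not disconnect it. After trimming, five such crossings have admissible links. By \eqref{nd} they contribute a factor $C(r/R)^2$ in Lemma~\ref{count}, which we call the \emph{weight} of the annulus.

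The weight improves to
\begin{equation}\label{gap}
C(r/R)^{2+1/4}
\end{equation}
if there is a sixth crossing before $t_3$, or if two of the five crossings are disjoint. Indeed, $\xi(5)+\xi(1)$ and $\xi(1,1)+\xi(3)$ are both at least $9/4$.

Similarly, if $S\in F$, the three visits to $S$ lie in distinct excursions in $B(x_F,8r_F)$. After trimming, these have admissible links and possess a witness. So this disc has weight $Cq(F)$. By Lemma~\ref{count}, the weights of disjoint discs and annuli multiply.

Write $x_i,r_i$ for the centres and sides of the targets. We always use the discs $B(x_i,8r_i)$. For \eqref{one} we add $A(x_1,8r_1,\delta/4)$. For \eqref{two} we add
\begin{equation}\label{zones}
A(x_1,8r_1,\rho_{12}/4),\qquad A(x_2,8r_2,\rho_{12}/4),\qquad A(x_1,2\rho_{12},\delta/4).
\end{equation}
For \eqref{three}, let $\rho_{12}$ be the smallest distance, and replace the last annulus in \eqref{zones} by
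\[
A(x_1,2\rho_{12},\rho_{13}/4),\qquad A(x_3,8r_3,\rho_{13}/4),\qquad A(x_1,2\rho_{13},\delta/4).
\]
Throughout, outer radii are capped at $\delta/4$, and annuli with ratio of radii below $16$ are omitted. Multiplying the weights gives the three upper bounds.

\subsection{A Separation Lemma for Targets}

Put a dock at the point $x_F+8r_F$ of $C(x_F,8r_F)$. A witness for three excursions in $B(x_F,8r_F)$ is \emph{docked} if its route also avoids the guard, and five endpoints lie in the dock: both ends of $e_1$ and $e_2$, and the start of $e_3$. The end of $e_3$ is unconstrained. Let $\tilde q(F)$ be the $\mu^{\otimes3}_{B(x_F,8r_F)}$-mass of the triples with a docked witness.

\begin{lemma}\label{sep}
There is a universal $C$ such that $q(F)\le C\tilde q(F)$ for every target $F$.
\end{lemma}

\begin{proof}
We use induction on the generation of the squares of $F$. If $F=\{Q\}$, then $\tilde q(F)\ge c$ by the support theorem. The empty target is trivial. Otherwise let $F^1,\dots,F^4$ be the restrictions of $F$ to the four children of $Q$.

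Take a triple with a docked witness for $F^i$. Continue its five docked ends through a tube to the dock of $F$, and continue its sixth end freely. The result has a docked witness for $F$. In each new excursion, the old one is recovered as the first excursion in $B(x_{F^i},8r_{F^i})$ that visits the child square. By \eqref{mark},
\begin{equation}\label{up}
\tilde q(F^i)\le C_0\,\tilde q(F).
\end{equation}

Now rescale $B(x_F,4r_F)$ to the unit disc. A witness $(S,t)$ defines five curves from $S$ to the unit circle: the two halves of each of $e_1,e_2$, cut at a visit to $S$, and the reversal of $e_3[0,t]$. If these curves are $\eta$-clear, continue them as in Lemma~\ref{land}(ii), and continue the sixth end freely. The marks are recovered as before. So the triples with an $\eta$-clear witness have mass at most $\tilde q(F)/c(\eta)$.

Suppose instead that there is a witness that is not $\eta$-clear, with $S\in F^i$. Mark the three excursions in $B(x_{F^i},4r_{F^i})$ that contain its visits to $S$. This disc lies in $B(0,2/3)$, and the marked excursions have a witness for $F^i$. Under \eqref{mark}, the five relevant links are independent Brownian motions, and they determine clearness. Lemma~\ref{land}(i) therefore gives
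\[
q(F)\le c(\eta)^{-1}\tilde q(F)+\eps(\eta)\sum_{i=1}^4q(F^i).
\]
Fix $\eta$ with $4C_0\eps(\eta)\le1/2$. By \eqref{up}, the inequality $q\le C\tilde q$ passes from the four children to $F$ whenever $C\ge2/c(\eta)$.
\end{proof}

\subsection{Lower Bounds}

Consider two targets at distance $\rho\le10^{-3}\delta$. In each disc $B(x_i,8r_i)$ take a triple with a docked witness. In each of
\[
A_i=A(x_i,16r_i,\rho/8)\quad(i=1,2),\qquad A_0=A(x_1,8\rho,\delta/8)
\]
take five crossings docked at both circles. By Lemmas~\ref{docked} and~\ref{sep}, these choices have total mass at least $c\,h_1h_2\rho^{-2}$.

We use a straight tube between each disc and its annulus, and one tree-shaped tube joining $A_0,A_1,A_2$. We let the outer dock of $A_0$ face the origin, and join it to the origin by a straight tube. The path starts at the origin and makes three passes. In each pass it crosses $A_0$ inwards, goes in and out at $x_1$, goes in and out at $x_2$, and crosses $A_0$ outwards. Between passes it reaches distance $5\delta/4$ from $x_1$ inside the outer tube.

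The third pass differs in two ways. After its excursion in the first disc, the path runs freely until it hits $C(x_1,\rho/8)$, and then reaches the tree-shaped tube without leaving $B(x_1,\rho/4)$. After its excursion in the second disc, it runs freely until time $\tau$.

All links have mass at least $c$. The routes of each witness, of its annulus and of $A_0$ can be joined and continued to infinity. For the second target we also avoid $B(x_1,\rho/4)$ in doing so. Hence both targets are hit. The marks are the first five crossings of each annulus and the first three excursions in each disc that visit its square $Q$. This proves the reverse of \eqref{two}. The same construction with one disc and the annulus $A(x_1,16r_1,\delta/8)$ gives the lower bound in \eqref{one}, and completes the proof of Proposition~\ref{moments}.

\section{Mixing of Non-Disconnecting Crossings}\label{s:mix}

Let $\nu_T$ be the restriction of $4^T\mu_T^{\otimes5}$ to non-disconnecting configurations. Its mass is of order one by \eqref{nd}. A function of five crossings is \emph{$\ell$-inner} if it depends only on their sub-arcs in $\cD_\ell$. It is \emph{$\ell$-outer} if it depends only on the curves after their first visits to $\cC_{T-\ell}$, rescaled by $2^{-T}$.

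\begin{prop}\label{mix}
For each $\ell$ there are linear functionals $\pi^-$ and $\pi^+$, with $\pi^-$ invariant under rotations, such that
\[
\sup_{\phi,\psi}\big|\nu_T(\phi\psi)-\pi^-(\phi)\pi^+(\psi)\big|\longrightarrow0\qquad\text{as }T\to\infty.
\]
The supremum is over $\ell$-inner $\phi$ and $\ell$-outer $\psi$ with values in $[0,1]$.
\end{prop}

\begin{proof}
\emph{Step 1: a semigroup.} A \emph{state} consists of five outward crossings of $\cA[-s,0]$, for some $s\ge1$, that do not disconnect it. For $t\ge0$, continue the curves by independent Brownian motions until they reach $\cC_t$. Discard the outcome if one of them hits $\cC_{-s}$ or if the curves disconnect $\cA[-s,t]$. Then rescale by $2^{-t}$ and multiply the mass by $4^t$. This defines a semigroup of positive kernels $K_t$. By the extension property, $\nu_TK_t=\nu_{T+t}$.

Let $\mathsf D$ be the set of states docked at $\cC_0$, with the dock centred at $1$. The following hold uniformly in the state and in $t$.
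\begin{itemize}
\item[(a)] $K_t1\le C$. The outcomes in which one of the Brownian motions visits $\cC_{-m}$ contribute at most $C2^{-m/4}$.
\item[(b)] $K_t1\ge c$ on $\mathsf D$.
\item[(c)] For every $\eps>0$ there is $c_\eps>0$ with $K_2\mathbf 1_{\mathsf D}\ge c_\eps(K_11-\eps)$.
\end{itemize}
For (a), apply Lemma~\ref{count} to five crossings of $\cA[0,t]$ and, for the second assertion, one crossing of $\cA[-m,0]$. For (b), glue the state to docked crossings of $\cA[1,t-1]$ using Lemma~\ref{docked}; for $t<3$, use that $4^{-t}K_t1$ decreases in $t$. Property (c) is Lemma~\ref{land}.

\emph{Step 2: a Doeblin--Fortet inequality.} Fix a translation-invariant mean on the bounded functions on $[0,\infty)$. For a finite positive measure $\nu$ on states, with mass $\|\nu\|$, let $L(\nu)$ be the mean of $t\mapsto\|\nu K_t\|$. Then $L$ is linear, $L(\nu K_t)=L(\nu)$, and $c\,\nu(\mathsf D)\le L(\nu)\le C\|\nu\|$.

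Taking $\eps=1/2$ in (c) gives $\|\nu K_1\|\le\|\nu\|/2+CL(\nu)$. Hence
\begin{equation}\label{DF}
\|\nu K_j\|\le2^{-j}\|\nu\|+C_1L(\nu)\qquad(j\in\mathbb N).
\end{equation}
Call $\nu$ \emph{balanced} if $\|\nu\|\le2C_1L(\nu)$. Since $\|\nu K_1\|\ge L(\nu)/C$, property (c) with a small $\eps$ shows that
\begin{equation}\label{bal}
\nu K_2(\mathsf D)\ge c_1L(\nu)\qquad\text{for balanced }\nu.
\end{equation}

\emph{Step 3: coupling.} Fix $m\ge\ell$. Starting from a state in $\mathsf D$, let the Brownian motions reach $\cC_1$ inside a tube along the positive axis. On this event, their hitting densities are bounded below on a fixed arc. Require them then to stay in a thin sector outside $B(0,3/2)$ until they end in the dock of $\cC_{m+4}$, and to be tidy in $\cA[2,4]$. This has positive probability: let them follow curves with increasing radius that reverse their angular order in $\cA[2,4]$.

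We thus obtain, for every state in $\mathsf D$, a part of the kernel $K_{m+4}$ that is carried by $\mathsf D$. Under this part, the curves after $\cC_1$ have the same non-zero marginal measure, whatever the initial state.

Let $\gamma,\gamma'$ be two outcomes that agree after $\cC_1$, and continue both by the same Brownian motions. Suppose that these do not return to the circle $\cC_4$, in the scale used before rescaling. If one configuration survives, its route after the last visit to $\cC_2$ also serves the other. By Lemma~\ref{tidy}, it can be joined in $\cA[2,4]$ to the initial part of the other's own route. So both survive or neither does. By (a),
\begin{equation}\label{close}
|K_t\psi(\gamma)-K_t\psi(\gamma')|\le C2^{-m/4}
\end{equation}
for all $t\ge0$ and all $\ell$-outer $\psi$ with values in $[0,1]$.

Now let $\nu,\nu'$ be balanced, with $L(\nu)=L(\nu')=a$. By \eqref{bal} and this construction, there are measures $\lambda\le\nu K_{m+6}$ and $\lambda'\le\nu'K_{m+6}$ with a common mass $w_ma$, where $w_m>0$ depends only on $m$. They are carried by $\mathsf D$ and can be coupled so that \eqref{close} applies. Hence $L(\lambda),L(\lambda')\ge cw_ma$ and, taking $\psi=1$,
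\[
|L(\lambda)-L(\lambda')|\le C2^{-m/4}w_ma.
\]
Multiplying $\lambda$ and $\lambda'$ by constants at most one, we can arrange that
\[
L(\lambda)=L(\lambda')=\vartheta a,\qquad |\lambda K_t\psi-\lambda'K_t\psi|\le C2^{-m/4}\vartheta a\quad(t\ge0),
\]
where $\vartheta=\min(cw_m,1/2)$ and $C$ does not depend on $m$.

The remainders $\nu K_{m+6}-\lambda$ and $\nu'K_{m+6}-\lambda'$ have mass at most $Ca$ and $L$-value $(1-\vartheta)a\ge a/2$. By \eqref{DF} they become balanced after a fixed time $j_1$, and we can repeat the procedure. After $J$ rounds,
\begin{equation}\label{merge}
|\nu K_t\psi-\nu'K_t\psi|\le C\big(2^{-m/4}+(1-\vartheta)^J\big)a\qquad\text{for }t\ge J(m+6+j_1).
\end{equation}
Choosing first $m$ and then $J$, we see that the left side is $o(1)a$ as $t\to\infty$, uniformly in $\nu,\nu',\psi$.

\emph{Step 4: conclusion.} The measures $\nu_T$ have bounded mass and a common value $L(\nu_T)=L_0>0$. By \eqref{DF} they are balanced for large $T$. So \eqref{merge} shows that $\nu_T(\psi)/L_0$ converges, uniformly in $\psi$, to a limit $\pi^+(\psi)$, and $\pi^+(1)=1$.

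If $\|\nu\|\le C$, then $\nu+\nu_1$ becomes balanced after a bounded time. Applying \eqref{merge} and subtracting the term for $\nu_1$ gives
\[
\nu K_t\psi=L(\nu)\pi^+(\psi)+o(1),
\]
uniformly in such $\nu$ and in $\psi$.

Finally, let $\phi$ be $\ell$-inner and $\ell<m\le T$. By (a), the measures $\phi\nu_T$ and $(\phi\nu_m)K_{T-m}$ differ by at most $C2^{-(m-\ell)/4}$ in total variation. Hence $L(\phi\nu_m)$ converges uniformly to a limit $\pi^-(\phi)$, and the choice $m=T/2$ proves the proposition. Rotation invariance follows from $\pi^-(\phi)=\lim_T\nu_T(\phi)$.
\end{proof}

\section{One- and Two-Point Asymptotics}\label{s:fact}

\subsection{Factorization Across an Annulus}

We consider three kinds of spread families of non-empty targets. In each, $x$ is the centre of $F_1$. When there are two targets, $\rho\le10^{-3}\delta$ is the distance between their centres.
\begin{itemize}
\item[(I)] One \emph{inner} target $F_1$. Put $r=100r_{F_1}$ and $R=\delta/8$.
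\item[(II)] Two inner targets $F_1,F_2$. Put $r=100\rho$ and $R=\delta/8$.
\item[(III)] An inner target $F_1$ and an \emph{outer} target $F_2$. Put $r=100r_{F_1}$ and $R=\rho/8$.
\end{itemize}
The \emph{shape} of the inner targets is their class modulo translations, rotations and dilations. Let $H$ be the event that all the targets are hit, and let $p=\Pb(H)$.

\begin{prop}\label{fact}
For each $\ell\ge4$ there is $T_0(\ell)$ such that, whenever $R/r\ge2^{T_0(\ell)}$,
\[
\big|p-(r/R)^2\kappa_\ell\,\Gamma_\ell\big|\le C2^{-\ell/4}p.
\]
Here $\kappa_\ell$ depends only on $\ell$ and the shape of the inner targets. The factor $\Gamma_\ell$ depends only on $\ell,\delta,x,R$ and the outer target, if there is one.
\end{prop}

\begin{proof}
In the notation $\cC_t,\cD_t,\cA[s,t]$, take $x$ as centre and $r$ as unit. Write $R/r=2^T$, and assume $T>7\ell$. Call $\cA[\ell,3\ell]$ and $\cA[T-3\ell,T-\ell]$ the inner and outer \emph{collars}. Put $\eta=2^{-\ell}\delta$.

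Let $e_1,\dots,e_5$ be the first five crossings of $\cA[0,T]$ by $W$. Let $\omega_0$ be the path before $e_1$, and let $\omega_i$ be the path between $e_i$ and $e_{i+1}$ for $1\le i\le4$. Let $\sigma<\sigma'<\sigma''$ be the first times after $e_5$ at which $W$ hits $\cC_\ell$, $\cC_{T-3\ell}$ and $\cC_{T-\ell}$. Let $\omega_5$ be the path from the end of $e_5$ to time $\sigma$.

\emph{Step 1: a product event.} Let $H'$ be the event that $e_1,\dots,e_5$ occur before $\tau$, do not disconnect $\cA[0,T]$, and satisfy the following two conditions.
\begin{itemize}
\item[(In)] The links $\omega_1,\omega_3$ stay strictly inside $\cC_\ell$, and the $e_i$ are tidy in the inner collar. Each inner target has a square $S$ that is visited by $\omega_1$, by $\omega_3$, and by $\omega_5$ at some time $t$, such that a route from $D_S$ to $\cC_{3\ell}$ avoids the $e_i$, $\omega_1$, $\omega_3$ and $\omega_5[0,t]$.
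\item[(Out)] The links $\omega_0,\omega_2,\omega_4$ stay strictly outside $\cC_{T-\ell}$, and the $e_i$ are tidy in the outer collar. Both $\omega_2$ and $\omega_4$ reach distance $\delta+\eta$ from $x$. A route from $\cC_{T-3\ell}$ to infinity avoids the $e_i$ and $\omega_0,\omega_2,\omega_4$. In kind (III), some square of $F_2$ is good with a route that also avoids $\cD_{T-3\ell}$.
\end{itemize}
On $H'$, only the $e_i$ enter the collars before time $\sigma$. By Lemma~\ref{tidy}, the route in (In), the route across $\cA[0,T]$ and the route in (Out) can be joined in the two collars. Hence $H'\subset H$.

\emph{Step 2: the error.} On $H$, choose a good square in each target, together with its three visit times. Consider the following bad events.
\begin{itemize}
\item[(B1)] For some $j\in\{0,1,2\}$, one of $\cA[j\ell,(j+1)\ell]$ and $\cA[T-(j+1)\ell,T-j\ell]$ is crossed six times before the third visit to a chosen inner square.
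\item[(B2)] Two of the $e_i$ contain disjoint crossings of the same collar.
\item[(B3)] The maximal distance of $\omega_2$ or of $\omega_4$ from $x$ lies in $[\delta-\eta,\delta+\eta]$.
\item[(B4)] We are in kind (III), and $W[\sigma',\sigma'']$ does not disconnect the outer collar.
\end{itemize}

Suppose that none occurs. The absence of (B1) and (B2) confines the links as required and makes both collars tidy. It also places the three visits to each chosen inner square in $\omega_1,\omega_3,\omega_5$. Then $\omega_2$ and $\omega_4$ reach distance $\delta-r\ge\delta-\eta$ from $x$. Since (B3) fails, they reach distance $\delta+\eta$. The routes required for the inner targets are parts of the routes of the chosen squares.

It remains to treat the outer target in kind (III). Let $t'$ be the time of the third visit to its chosen square. If $t'$ is later than $e_5$, then $t'>\sigma''$. Since (B4) fails, the route of this square cannot reach $\cD_{T-3\ell}$. Otherwise $t'$ belongs to $\omega_0$, $\omega_2$ or $\omega_4$. The part of $W[0,t']$ in the outer collar then comes from a subfamily of the $e_i$, and Lemma~\ref{tidy} lets us divert the route around $\cD_{T-3\ell}$. Thus $H'$ occurs.

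To bound the bad events, we repeat the argument of Section~\ref{ss:upper}, with $\cA[0,T]$ split into at most three annuli so that the affected annulus is one of them. The remaining discs and annuli are as before. Their original product of weights is at most $Cp$, by the lower bounds in Proposition~\ref{moments}.

For (B1) and (B2), we gain a factor $C2^{-\ell/4}$ from \eqref{gap}. For (B3), we also mark the excursion in $A(x,\delta/2,5\delta/4)$ that attains the maximal distance. Its link is admissible, and the excursion measure of this requirement is $O(\eta/\delta)=O(2^{-\ell})$. For (B4), we mark a sixth crossing of the outer collar inside $W[\sigma',\sigma'']$. Its link is admissible, since there is no loop in this collar before $\sigma''$. It contributes $C2^{-\ell/2}$ by \eqref{nd} with $k=1$. Altogether,
\begin{equation}\label{err}
\Pb(H\setminus H')\le C2^{-\ell/4}p.
\end{equation}

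\emph{Step 3: integrating out the links.} Apply \eqref{mark} to $e_1,\dots,e_5$, and orient them all outwards. The confinement of the links in (In) and (Out) ensures that the marks are the first five crossings.

Neither condition involves $W[\sigma,\sigma']$. Given the path up to $\sigma$, the point $W_{\sigma'}$ has density $1+O(2^{4\ell-T})$ with respect to the uniform law. Consequently,
\begin{equation}\label{prod}
\Pb(H')=\big(1+O(2^{4\ell-T})\big)\,4^{-T}\nu_T(\phi\psi).
\end{equation}
Here $\phi$ is the mass of the $(\omega_1,\omega_3,\omega_5)$ that satisfy (In). Likewise $\psi$ is the mass of the $(\omega_0,\omega_2,\omega_4,W[\sigma',\tau])$ that satisfy (Out), with $W_{\sigma'}$ uniform. The function $\phi$ is $3\ell$-inner, and up to rotation it depends only on the shape of the inner targets. The function $\psi$ is $3\ell$-outer, and depends neither on $r$ nor on the inner targets.

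We bound $\phi$ and $\psi$ by applying Lemma~\ref{count} to the links themselves. For $\phi$ we use the discs of the inner targets and, in kind (II), the first two annuli of \eqref{zones}. For $\psi$ in kind (III), we use the disc of $F_2$ and the last two annuli of \eqref{zones}. For $\psi$ in the other kinds, no marks are needed. The pieces that end on $\cC_0$ or $\cC_T$ are admissible: they come from far enough away, and the routes in (In) and (Out) exclude loops. This gives
\[
\phi\le\begin{cases}Cq(F_1)&\text{in (I), (III)},\\ Ch_1h_2\rho^{-4}&\text{in (II)},\end{cases}
\qquad
\psi\le\begin{cases}C&\text{in (I), (II)},\\ Ch_2&\text{in (III)}.\end{cases}
\]
In each kind, $4^{-T}\|\phi\|_\infty\|\psi\|_\infty\le Cp$ by Proposition~\ref{moments}. The result follows from \eqref{err}, \eqref{prod} and Proposition~\ref{mix}, with $\kappa_\ell=\pi^-(\phi)$ and $\Gamma_\ell=\pi^+(\psi)$.
\end{proof}

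\subsection{Ratio Limits}

In the next proposition, errors are uniform over all non-empty targets with centres in a compact subset of $\Omega$. In particular, they are uniform in the generation of the small squares.

\begin{prop}\label{ratio}
There are a continuous function $g:\Omega\to(0,\infty)$ and a constant $b\in(0,\infty)$, independent of $\delta$, with the following properties.

(i) As $r_F\to0$,
\[
p(F)=(1+o(1))\,r_F^2\,\kappa(F)\,g(x_F),
\]
where $\kappa(F)$ depends only on the shape of $F$, and $\kappa(\{Q\})=1$.

(ii) As $\rho=|x_{F_1}-x_{F_2}|\to0$ and $\max(r_{F_1},r_{F_2})/\rho\to0$,
\[
p(F_1,F_2)=(1+o(1))\,\frac{b}{g(x_{F_1})\,\rho^2}\,p(F_1)\,p(F_2).
\]
\end{prop}

\begin{proof}
In kinds (I) and (II), Proposition~\ref{fact} approximates $p/r^2$, for small $r$, by $R^{-2}\kappa_\ell\Gamma_\ell$. This expression depends on neither $r$ nor the orientation, and the relative error is $O(2^{-\ell/4})$. Therefore $\log(p/r^2)$ converges as $r\to0$, uniformly in the shape and in $x$.

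For every large $\ell$, the limit of $p/r^2$ is within a factor $1+O(2^{-\ell/4})$ of a function of the shape times a function of $x$. Its cross-ratios thus equal one, so it is exactly such a product. After normalization, this proves the formula in (i). It also shows that, for spread pairs,
\begin{equation}\label{pair}
p(F_1,F_2)=(1+o(1))\,\rho^2\kappa(F_1,F_2)\,g(x_{F_1})\qquad\text{as }\rho\to0,
\end{equation}
where $\kappa(F_1,F_2)$ depends only on the shape of the pair. The functions $\kappa$ do not depend on $\delta$, since the $\kappa_\ell$ do not. By \eqref{one}, $g\asymp1$.

To see that $g$ is continuous, take two nearby points $x\ne x'$. Let $S$ be a square with centre $x$ and a corner at $x'$. We may regard $S$ as a target with centre $x$, or as one child of a square with centre $x'$. Applying (i) in both ways shows that $g(x')/g(x)$ tends to a constant as $|x-x'|\to0$, locally uniformly. Exchanging $x$ and $x'$ shows that the constant is one.

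For (ii), put $\Theta(F_1,F_2)=p(F_1,F_2)/(p(F_1)p(F_2))$. Divide the formula of kind (III) by that of kind (I). The factors $r^2\kappa_\ell$ cancel. Hence replacing $F_1$ by another target with the same centre changes $\Theta$ by a factor $1+o(1)$, provided that the sides of both are $o(\rho)$. The same is true for $F_2$.

We may therefore replace both targets by single squares of side $\eta\rho$, aligned with the segment between their centres. The error tends to zero with $\eta$ and $\max(r_{F_1},r_{F_2})/\rho$. For fixed $\eta$, the new pair has a fixed shape. By (i) and \eqref{pair}, its value of $\rho^2g(x_{F_1})\Theta$ converges as $\rho\to0$ to a number $b_\eta$ that does not depend on $\delta$. The replacement property also shows that $b_\eta/b_{\eta'}\to1$ as $\eta,\eta'\to0$. Since $b_\eta\asymp1$ by Proposition~\ref{moments}, the limit $b=\lim_{\eta\to0}b_\eta$ exists in $(0,\infty)$.
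\end{proof}

\section{Limit Theorems for Pioneer Triple Points}\label{s:ptp}

We first assume that $V$ is a finite union of $j_0$-boxes, with $2^{-j_0}\le10^{-4}\delta$. Retain each $n$-box with probability $\theta$, independently of the other boxes and of $W$. For $j_0\le j\le n$, a $j$-box together with its retained $n$-boxes is a random target. We call the $j$-box \emph{occupied} if this target is hit.

Let $\bar p(B_1,\dots,B_k)$ be the probability that the boxes $B_1,\dots,B_k$ are all occupied. Let $u_j$ be the expectation of $q$ for the random target of a $j$-box, and let $m_j$ be the expected number of occupied $j$-boxes in $V$. Then $m_j$ increases with $j$, and \eqref{one} gives
\[
m_j\asymp u_j\le C,\qquad u_n\asymp\theta.
\]
The targets in boxes with disjoint interiors are independent. So Propositions~\ref{moments} and~\ref{ratio} can be averaged over the thinning. All estimates below are uniform in $n$ and $\theta$.

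\subsection{A Priori Bounds}

\begin{lemma}\label{apriori}
For $j_0\le j\le j+i\le n$,
\[
u_{j+i}\le C(1+i)u_j,\qquad u_j\le C/(n-j+1).
\]
\end{lemma}

\begin{proof}
Put $l=j+i$. Inside a $j$-box choose a spread family of at least $c4^i$ $l$-boxes, and let $Y$ be the number that are occupied. By \eqref{one} and \eqref{two},
\[
\Eb Y\ge c4^{-j}u_l,\qquad \Eb Y^2\le C4^{-j}\big(u_l+(1+i)u_l^2\big)\le C4^{-j}(1+i)u_l.
\]
Thus $C4^{-j}u_j\ge\Pb(Y\ge1)\ge c4^{-j}u_l/(1+i)$, which is the first bound.

Next take $l=j+11$. Each $j$-box contains a spread pair of $l$-boxes. By the lower bound in \eqref{two}, both are occupied with probability at least $c4^{-j}u_l^2$. Summing over the $j$-boxes gives $m_l-m_j\ge cm_l^2$, and hence $1/m_j-1/m_l\ge c$. Iteration proves the second bound.
\end{proof}

The next lemma allows boxes to be adjacent. Distances between boxes are measured between their centres.

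\begin{lemma}\label{near}
For distinct $l$-boxes in $V$, we have $\bar p(B_1,B_2)\le C4^{-l}u_l^2$. If two of three distinct $l$-boxes are at distance at least $10^42^{-l}$, then $\bar p(B_1,B_2,B_3)\le C4^{-l}u_l^3$.
\end{lemma}

\begin{proof}
For spread boxes this follows from \eqref{two} and \eqref{three}. Suppose that $B_1,B_2$ are occupied and not spread. Choose a retained good $n$-box in each. Let $k$ be the first level at which their ancestors form a spread pair, or let $k=n$ if there is none.

These two $k$-boxes are within $C2^{-k}$ of each other and of $\partial B_1$. So there are at most $C2^{k-l}$ possibilities for them. Each possible pair is occupied with probability at most $C4^{-k}u_k^2$. For a spread pair this is \eqref{two}. For any other pair we have $k=n$, and we use the bound $C\theta^24^{-n}$ from \eqref{one}. By Lemma~\ref{apriori}, the total is at most
\[
C\sum_{i\ge0}2^i4^{-l-i}(1+i)^2u_l^2\le C4^{-l}u_l^2.
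\]

In a triple that is not spread, one pair is close and the remaining box is far from both. Decompose the close pair in the same way, using \eqref{three} and \eqref{two} in place of \eqref{two} and \eqref{one}. Each term gains a factor $Cu_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{ptp}}

Put $\beta=\pi b\log2$. By Proposition~\ref{ratio}(i), an $l$-box $B\subset V$ with centre $x$ satisfies
\begin{equation}\label{dens}
\bar p(B)=(1+o(1))\,4^{-l}m_l\,g(x)/I\qquad\text{as }l\to\infty.
\end{equation}
The same proposition gives $\Eb N_n\to I$ and $m_n=(1+o(1))\theta I$.

Fix $\Lambda\ge10^4$ and an integer $M$ with $2^M>\Lambda$. Let $l=j+M\le n$. Call a pair of $l$-boxes \emph{far} if their distance is at least $\Lambda2^{-l}$. For a $j$-box $Q$, let $Y_Q$ be the number of occupied $l$-boxes in $Q$. Among these boxes, let $X_Q$ count the far pairs, $X_Q'$ the other pairs, and $X_Q''$ the triples that contain a far pair. Then
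\[
m_l-m_j=\sum_Q\Eb(Y_Q-1)_+,\qquad X_Q-3X''_Q\le(Y_Q-1)_+\le X_Q+X'_Q.
\]
For the lower bound, note that $X_Q\le3X_Q''$ whenever $Y_Q\ge3$. Lemma~\ref{near} gives
\[
\sum_Q\Eb X'_Q\le C\Lambda^2m_l^2,\qquad\sum_Q\Eb X_Q''\le C_Mm_l^3.
\]

For far pairs we use Proposition~\ref{ratio}(ii) and \eqref{dens}. Summing over unordered pairs in a $2^M\times2^M$ square of $\mathbb Z^2$ gives
\[
\sum_{|v-v'|\ge\Lambda}|v-v'|^{-2}=4^M\big(\pi M\log2+O(\log\Lambda)\big).
\]
Hence, if $Q$ has centre $x$,
\[
\Eb X_Q=(1+o(1))\,4^{-j}g(x)\,\frac{m_l^2}{I^2}\,\big(\beta M+O(\log\Lambda)\big),
\]
where $o(1)$ tends to zero as $\Lambda,j\to\infty$, uniformly in $M$. Summing over $Q$, we obtain
\begin{equation}\label{step}
\frac{I(m_l-m_j)}{m_l^2}=(1+o(1))\beta M+O(\Lambda^2)+O_M(m_l).
\end{equation}

Given $\eps>0$, choose $\Lambda$ large, then $M$ large, and then $J$ large. For $J\le j$ and $j+M\le n-J$, Lemma~\ref{apriori} makes the last term of \eqref{step} as small as we wish. It also makes $m_j/m_l$ as close to one as we wish. Therefore
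\begin{equation}\label{incr}
\Big|\frac I{m_j}-\frac I{m_{j+M}}-\beta M\Big|\le\eps M.
\end{equation}
We sum \eqref{incr} over $j=J,J+M,\dots$, until we reach a level $j_*$ with $n-J-M<j_*\le n-J$.

It remains to treat the two ends. Let $P=\Eb[1-(1-\theta)^{N_n}]$, which is the probability that $V$ contains a retained good box. With constants depending on $J$ and $M$, Lemma~\ref{near} gives
\[
0\le m_J-P\le Cm_J^2,\qquad 0\le m_n-m_{j_*}\le Cm_n^2.
\]
Trivially $P\ge cm_J$ and $m_{j_*}\ge cm_n$. So $1/P-1/m_J$ and $1/m_{j_*}-1/m_n$ are bounded, and
\[
\Big|\frac IP-\frac I{m_n}-\beta n\Big|\le\eps n+C_{J,M}.
\]
Since $I/m_n=(1+o(1))/\theta$, this proves \eqref{main} for finite unions of dyadic boxes. A general $V$ lies between two such unions whose areas are arbitrarily close. Thus \eqref{main} and $\Eb N_n\to I$ follow in general by monotonicity.

Taking $\theta=1$ gives the asymptotics of $\Pb(N_n\ge1)$. Taking $\theta=1-e^{-\lambda/(\beta n)}$, with $\lambda>0$, gives
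\[
\Eb\big[e^{-\lambda N_n/(\beta n)}\mid N_n\ge1\big]\longrightarrow\frac1{1+\lambda},
\]
which is the exponential limit law.

Finally, cut $V$ into pieces $V_i$ by a fixed dyadic grid. Since $I$ is additive,
\[
\sum_i\Pb(N_n(V_i)\ge1)-\Pb(N_n(V)\ge1)=o(1/n).
\]
So, given $N_n\ge1$, exactly one piece contains good boxes with probability tending to one. It is $V_i$ with limiting probability $I^{-1}\int_{V_i}g$, and the exponential limit law is the same for every piece. Refining the grid proves the last assertion. \qed

\section{Limit Theorems for Pioneer Double Cut Points}\label{s:pdcp}

We now prove Theorem~\ref{pdcp} by giving the changes needed in each part of the argument. For a good cube, call $W[0,t_1]$ and $W[t_1,t_2]$ its first and second \emph{strands}. Five non-disconnecting crossings are replaced by three crossings with $e_1\cap(e_2\cup e_3)=\varnothing$. Routes and tidy annuli are no longer needed.

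\subsection{Exponents and Weights}

Put $\zeta=4-d$. There is $\alpha>0$ such that, for $T\ge1$,
\begin{align}
\mu_T^{\otimes3}\big(e_1\cap(e_2\cup e_3)=\varnothing\big)&\asymp2^{-\zeta T},\label{e12}\\
\mu_T^{\otimes4}\big((e_1\cup e_2)\cap(e_3\cup e_4)=\varnothing\big)&\le C2^{-(\zeta+\alpha)T}.\label{e22}
\end{align}
For $d=2$ this is \eqref{ni}.

For $d=3$, the corresponding probabilities for Brownian motions started uniformly on $\cC_0$ are of order $2^{-T\xi_{[3]}(2,\lambda)}$, with $\lambda=1,2$ \cite{Law98}. We have $\xi_{[3]}(2,1)=1$ \cite{Law89}. The function $\lambda\mapsto\xi_{[3]}(2,\lambda)$ is non-decreasing and strictly concave on $(0,\infty)$ \cite{Law98}, so $\xi_{[3]}(2,2)>1$. These estimates transfer to $\mu_T$, which now has mass of order one. Indeed, the final crossing of such a Brownian motion has law proportional to $\mu_T$. Conversely, the part of $\mu_T$ after $\cC_1$ is dominated by a constant times a Brownian law. The extension property remains valid, and so does inversion invariance, by the Kelvin transform.

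For $d=2$, both strands cross every annulus that surrounds $D_S$ within distance $\delta$. So neither strand has a loop there, and no crossing made by one strand disconnects such an annulus. Lemma~\ref{count} therefore applies as before.

For $d=3$, we call a link admissible as soon as it is not contained in $B(w,s/8)$. Admissible links then have mass at most $C/s$, by the Markov property and the bound on the Green's function. In both dimensions, we thus weight an excursion that starts on a sphere of radius $s$ by $s^{2-d}\mu_U$. In an annulus with ratio of radii $2^T$, an outward crossing has weight $\mu_T$ and an inward crossing has weight $2^{-(d-2)T}\mu_T$.

Around a good cube, the first strand crosses inwards, and the second crosses outwards and then inwards. By \eqref{e12}, the annulus has weight
\[
C2^{-(\zeta+2(d-2))T}=C2^{-dT}.
\]
A further inward crossing before $t_2$ costs at most $C2^{-T/4}$. This follows from \eqref{nd} if $d=2$, and from its weight if $d=3$.

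\subsection{Docking and Moment Estimates}

A witness for two excursions $e_1,e_2$ is a cube $S\in F$ and times with $e_1(t_1),e_2(t_2)\in S$, such that $e_1[0,t_1]$ meets the union of the rest of $e_1$ and $e_2[0,t_2]$ only in $D_S$. Define $q(F)$ using two factors $r_F^{2-d}\mu_{B(x_F,4r_F)}$, and put $h(F)=r_F^dq(F)$. The upper bounds of Proposition~\ref{moments} follow as before, with powers $-d$ in place of $-2$.

Each sphere now carries two antipodal docks, one for each strand. A configuration is docked if the ends of each strand lie in its dock and each strand avoids the guard of the other. The end of $e_2$ in a witness is unconstrained.

Three curves ending at points $w_1,w_2,w_3$ of the unit sphere are $\eta$-clear if each $w_i$ is at distance more than $2\eta$ from the other two curves. Lemma~\ref{land}(i) holds because the $w_i$ are almost surely distinct. For (ii), let a rotation that depends on the radius carry $w_1$ to its dock. In the rotating frame, move $w_2$ and $w_3$ along great circles to the antipode of $w_1$. Brownian motions that follow these curves closely create no new intersection between the strands, and end docked. The proofs of Lemmas~\ref{docked} and~\ref{sep} now apply, with $2^{-\zeta T}$ in place of $4^{-T}$ and with $2^d$ children.

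For the two-point lower bound, place the outer docks of $A_1,A_2$ and the inner docks of $A_0$ on the line through $x_1,x_2$. Let $x_1$ be to the left of $x_2$, and let each first dock be on the left. Join neighbouring docks by straight tubes. The first outer dock of $A_0$ faces the origin.

The path enters through $A_0$ on the left, and passes through $x_1$ and then $x_2$. It leaves through $A_0$ on the right, reaches distance $5\delta/4$ in a tube pointing away from the origin, and returns to $x_2$. It then runs freely until it hits the sphere of radius $\rho/8$ about $x_2$. Within distance $\rho/4$ of $x_2$ it moves to the tube that leads to the second dock of $A_1$, and it makes its second visit at $x_1$.

For each of the two cubes, the strands are kept apart by the docked configurations and the disjoint tubes. The marks are the first three crossings of each annulus and the first two excursions that visit each cube $Q$. This gives the reverse of \eqref{two}. Omitting $x_2$ gives the lower bound in \eqref{one}.

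\subsection{Mixing and Factorization}

In Section~\ref{s:mix}, use non-intersecting triples as states and $2^{\zeta t}$ in place of $4^t$. Properties (a)--(c) follow from the preceding two subsections. In the coupling step, keep the two strands in opposite thin cones. Two outcomes that agree after $\cC_1$ then survive together unless the continuation returns to $\cD_1$. So \eqref{close} holds, and Proposition~\ref{mix} follows.

In Proposition~\ref{fact}, let $e_1,e_2,e_3$ be the first three crossings of $\cA[0,T]$. The links are $\omega_0,\omega_1,\omega_2$, and $\omega_3$ runs from the end of $e_3$ to the next visit to $\cC_\ell$. The event $H'$ requires $e_1\cap(e_2\cup e_3)=\varnothing$ and the following two conditions.
\begin{itemize}
\item[(In)] The link $\omega_1$ stays strictly inside $\cC_\ell$. Each inner target has a cube $S$, visited by $\omega_1$ at a time $t_1$ and by $\omega_3$ at a time $t_2$, whose two strands do not meet in $\cD_\ell\setminus D_S$.
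\item[(Out)] The links $\omega_0,\omega_2$ stay strictly outside $\cC_{T-\ell}$, and $\omega_2$ reaches distance $\delta+\eta$ from $x$. The sets $\omega_0\cup e_1$ and $e_2\cup\omega_2\cup e_3$ do not meet outside $\cD_{T-\ell}$. In kind (III), some cube of $F_2$ is good with at most one of its strands meeting $\cD_{T-3\ell}$.
\end{itemize}
Then $H'\subset H$, and (Out) does not depend on the path inside $\cC_{T-3\ell}$.

On $H\setminus H'$, one of three things happens. First, $\cA[0,\ell]$ or $\cA[T-\ell,T]$ may be crossed inwards three times before the second visit to a chosen inner cube. This costs a factor $C2^{-\ell/4}$. Second, (B3) may occur for $\omega_2$, at a cost $C2^{-\ell}$. If neither happens, we are in kind (III), and both strands of the chosen outer cube meet $\cD_{T-3\ell}$.

In this last case, let $t_1',t_2'$ be the visit times of the outer cube, and let $f_i\subset e_i$ be crossings of the outer collar. Since $\omega_0$ and $\omega_2$ avoid the collar, $t_1'$ is later than $e_2$, and $t_2'$ is later than $e_3$. There are two possibilities.
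\begin{itemize}
\item If $t_1'$ belongs to $\omega_2$, let $f_4$ be the first outward crossing of the collar after $e_3$. Then $f_1\cup f_2$ avoids $f_3\cup f_4$.
\item If $t_1'$ is later than $e_3$, let $f_4$ be a crossing of the collar by $W[t_1',t_2']$. It avoids $f_1,f_2,f_3$, so $f_1\cup f_4$ avoids $f_2\cup f_3$.
\end{itemize}
For $d=2$ there is no loop in the collar before $t_2'$, because both strands of the outer cube cross it. Hence the links are admissible. By \eqref{e22}, the weight of the collar gains a factor $C2^{-2\alpha\ell}$. Thus $\Pb(H\setminus H')\le C2^{-c\ell}p$.

Now integrate out the links. The three crossings carry a scale factor $r^{3(d-2)}$. We take a factor $r^{2-d}$ out of the mass of $\omega_1$, and a factor $R^{2(2-d)}$ out of the mass of $\omega_0,\omega_2$. This gives \eqref{prod} with $2^{-dT}$ in place of $4^{-T}$. Lemma~\ref{count} bounds $\phi$ and $\psi$ as before, with $\rho^{-2d}$ in place of $\rho^{-4}$. Hence Propositions~\ref{fact} and~\ref{ratio} hold with $d$-th powers of lengths in place of squares.

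\subsection{Proof of Theorem~\ref{pdcp}}

Section~\ref{s:ptp} uses only Propositions~\ref{moments} and~\ref{ratio}. Repeat it with $2^d$ in place of $4$ and $\Lambda^d$ in place of $\L^2$, where $\L^2$ denotes the factor $\Lambda^2$ in the count of near pairs. In Lemma~\ref{near} there are now $C2^{(d-1)(k-l)}$ possible pairs at level $k$, each occupied with probability at most $C2^{-dk}u_k^2$, so the series still converges. The lattice sum of $|v-v'|^{-d}$ has leading term $2^{dM}\cdot\frac12|\mathbb S^{d-1}|M\log2$. The theorem follows with $\beta=\frac12|\mathbb S^{d-1}|\,b\log2$. \qed

\end{document}
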